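\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{counterexample}[theorem]{Counterexample}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathcal R}
\newcommand{\St}{\mathcal S}
\DeclareMathOperator{\supp}{supp}

\title[Erd\H{o}s's general problem on coprime integers]{The exact maximum in Erd\H{o}s's general problem\\ on pairwise coprime integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B75; Secondary 05D05, 11N05}
\keywords{Pairwise coprime integers, matching number, vertex flips, prime gaps}

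\begin{document}

\begin{abstract}
For all but finitely many triples $(N,k,s)$ with $N\ge p_{s+k-1}$, we determine the largest size of a set of integers up to $N$ that are coprime to the first $s-1$ primes and include no $k+1$ pairwise coprime elements. It follows that Erd\H{o}s's general conjecture on this quantity is true for $k\le3$ and all large $s$. For each $k\ge4$ we show that it fails for a positive proportion of $s$, and that his original conjecture, the case $s=1$, fails for a positive proportion of $k$.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is about sets of integers with few pairwise coprime elements. Let $p_1<p_2<\cdots$ be the primes. For positive integers $N,k,s$ we write
\[
K:=s+k-1
\]
throughout, and we let $U_s(N)$ be the set of integers in $[N]=\{1,\dots,N\}$ with no prime factor below $p_s$. Let $f(N,k,s)$ be the largest size of a subset of $U_s(N)$ without $k+1$ pairwise coprime elements. Erd\H{o}s proposed the following for $s=1$ in 1962, and later for all $s$.

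\begin{conjecture}[Erd\H{o}s \cite{Erd62,Erd80}]\label{conj}
If $N\ge p_K$, then $f(N,k,s)$ is the number of elements of $U_s(N)$ that are divisible by one of $p_s,\dots,p_K$.
\end{conjecture}

Ahlswede and Khachatrian \cite{AK94} found a counterexample. This leaves two problems: to find the true value of $f(N,k,s)$, and to decide how often the conjecture fails.

The conjectured set has natural competitors. For $0\le h\le k$, let $E_h=E_h(N,k,s)$ consist of the elements of $U_s(N)$ that are divisible
\begin{itemize}
\item by one of the $k-h$ primes $p_s,\dots,p_{K-h}$, or
\item by two of the $2h+1$ primes $p_{K-h+1},\dots,p_{K+h+1}$.
\end{itemize}
A pairwise coprime subset of $E_h$ has at most $k-h$ elements of the first kind and at most $h$ of the second. Hence $f(N,k,s)\ge|E_h|$. Conjecture~\ref{conj} says that $E_0$ is optimal. Our first main result is that these $k+1$ sets account for the maximum for every $N$.

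\begin{theorem}\label{thm:main}
There is an absolute constant $K_0$ such that, for $K\ge K_0$ and all $N\ge p_K$,
\[
f(N,k,s)=\max_{0\le h\le k}|E_h(N,k,s)|.
\]
The maximum is attained at $h=0$, or else at an $h$ with $p_K^2\le N<\min\{200p_K^2,\ p_{K-h+1}^3\}$.
\end{theorem}

In the second case $|E_h|-|E_0|$ is given by a count of pairs of primes (Proposition~\ref{prop:difference}). The theorem has two consequences.

\begin{corollary}\label{cor:finite}
The equality $f(N,k,s)=\max_h|E_h(N,k,s)|$ holds for all but finitely many triples $(N,k,s)$ with $N\ge p_K$.
\end{corollary}

\begin{corollary}\label{cor:three}
If $k\le3$ and $s\ge K_0$, then Conjecture~\ref{conj} holds for every $N\ge p_K$.
\end{corollary}

We do not compute $K_0$, and the finitely many triples left out by Corollary~\ref{cor:finite} remain undecided here.

Our second main result shows that the bound $k\le3$ is sharp and that counterexamples are common.

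\begin{theorem}\label{thm:density}
There is a set of positive lower density such that every $K$ in it has the following property. For some $N\ge p_K$, Conjecture~\ref{conj} fails for all $(k,s)$ with $s+k-1=K$ and $k\ge4$.
\end{theorem}

Thus the original conjecture fails for a positive proportion of $k$. For each fixed $k\ge4$, the general one fails for a positive proportion of $s$. The error can also be large. Put
\[
e(k):=\sup_{N\ge p_k}\bigl(f(N,k,1)-|E_0(N,k,1)|\bigr).
\]

\begin{theorem}\label{thm:excess}
For every $\alpha>0$ there are infinitely many $k$ with $e(k)>(\log k)^\alpha$.
\end{theorem}

Section~\ref{sec:reduction} contains a reduction for weighted set families. We apply it to integers in Section~\ref{sec:integers}, where Theorem~\ref{thm:main} and its corollaries are proved. Section~\ref{sec:examples} constructs the counterexamples of Theorems~\ref{thm:density} and~\ref{thm:excess}. We first review earlier results and look at two examples.

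\subsection{Relations to previous work}

For $s=1$, Conjecture~\ref{conj} is easy when $k\le2$. The case $k=3$ is due to Choi \cite{Choi} and to Szab\'o and T\'oth \cite{ST}. The case $k=4$ is due to M\'ocsy, with another proof by Chen and Zhou \cite{CZ}; see \cite{KSY} for the history. For general $s$, the following was known.

\begin{theorem}[Ahlswede and Khachatrian \cite{AK95,AK96}]\label{thm:AK}
Conjecture~\ref{conj} holds for $k=1$. For any fixed $k$ and $s$, it holds for all sufficiently large $N$.
\end{theorem}

In the opposite direction, the conjecture fails for $s=1$ and $k=212$ \cite{AK94}, and for $s=1$ and $k=211$ \cite{CZ}. Kiss, S\'andor and Yang \cite{KSY} proved that $\limsup e(k)=\infty$, so there are infinitely many exceptional $k$. They asked for a rate of growth \cite[Problem~1]{KSY}, which Theorem~\ref{thm:excess} provides. Sets of the shape $E_h$ originate in \cite{AK94} and are also used in \cite{KSY}.

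Our main tool is adapted from the work of Olarte, Santos, Spreer and Stump \cite{OSSS} on intersecting families of facets in flag complexes without boundary. They remove essential vertices one at a time. The facets that rely on a vertex $v$ are divided according to the base vertex they contain. The larger class is flipped at $v$ and the other is discarded. An exchange property, which follows from flagness and the absence of boundary, guarantees that the flips make up for the loss.

We do the same with many classes in place of two. A closely related removal of the largest prime was used earlier by Ahlswede and Khachatrian \cite{AK95}, and we claim no novelty for the flip itself. The difficulty is that $[N]$ does have a boundary: an integer close to $N$ may admit almost no flips. We therefore flip only integers with a large prime factor, and compare the gain with the number of remaining integers. The shifting arguments are standard \cite{Fra87}, and Lemma~\ref{lem:graph} is the shifting proof of the Erd\H{o}s--Gallai theorem \cite{EG}.

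\subsection{Limits of generalizations}

The sets $E_h$ with $h>0$ cannot be omitted from Theorem~\ref{thm:main}.

\begin{counterexample}[Ahlswede and Khachatrian \cite{AK94}]
The primes $p_{209},\dots,p_{218}$ are
\[
1289,\ 1291,\ 1297,\ 1301,\ 1303,\ 1307,\ 1319,\ 1321,\ 1327,\ 1361.
\]
Let $K=212$, $k\ge4$ and $N=1321\cdot1327$, so that $N<1289\cdot1361$. Passing from $E_0$ to $E_4$ loses the primes $1289,\dots,1301$ and their squares. It gains the ten products of two of $1303,\dots,1327$. Hence $|E_4|=|E_0|+2$.
\end{counterexample}

The same mechanism shows that the weighted reduction below needs an exchange property.

\begin{counterexample}
Give weight one to each two-element subset of $[2K+1]$, and weight zero to all other subsets. The family of all pairs has no $K+1$ pairwise disjoint members. It is heavier than the family of all sets meeting $[K]$, by $\binom{K+1}{2}$.
\end{counterexample}

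\section{A reduction for weighted families}\label{sec:reduction}

\subsection{Families and shifting}

A \emph{family} is a finite collection $\F$ of nonempty finite sets of positive integers. Its \emph{matching number} $\nu(\F)$ is the largest number of pairwise disjoint members.

To \emph{lower} a set is to replace one of its elements by a smaller positive integer not in the set. A family is \emph{shifted} if it is closed under lowering. A \emph{weight} is a nonnegative function $W$ on sets, and $W(\F):=\sum_{S\in\F}W(S)$. A weight is \emph{monotone} if lowering a set never decreases it.

\begin{lemma}[Shifting, see \cite{Fra87}]\label{lem:shift}
For every family $\F$ there is a shifted family $\G$ with $\nu(\G)\le\nu(\F)$, together with a bijection $\F\to\G$ that changes each set by a sequence of lowerings. In particular, $W(\G)\ge W(\F)$ for every monotone weight $W$.
\end{lemma}

\subsection{Vertex flips}

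Fix $K\ge1$. For $L\ge K$, let $\St_L:=\{S\subseteq[L]: S\cap[K]\ne\emptyset\}$ be the union of the first $K$ stars.

\begin{definition}
A weight $W$ on the subsets of $[L]$ has the \emph{exchange property} if
\[
W(S)\ge v\,W(S\cup\{v\})\qquad\text{whenever } K<v\le L\text{ and }\emptyset\ne S\subseteq[L]\setminus\{v\}.
\]
\end{definition}

The next lemma removes the last vertex.

\begin{lemma}\label{lem:flip}
Let $L>K$, and let $W$ be a monotone weight on the subsets of $[L]$ with the exchange property. For $S\subseteq[L-1]$ put $W'(S):=W(S)+W(S\cup\{L\})$. If $\F$ is a family on $[L]$ with $\nu(\F)\le K$, then there is a family $\F'$ on $[L-1]$ with $\nu(\F')\le K$ and $W'(\F')\ge W(\F)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:shift} we may assume that $\F$ is shifted. Then $\{L\}\notin\F$, since otherwise $\F$ contains $L>K$ singletons. Now add to $\F$ all supersets in $[L]$ of its members. This adds no singleton, keeps the matching number, and does not decrease the weight.

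Let $\F_0$ consist of the members that avoid $L$, and let
\[
\R:=\{S\subseteq[L-1]: S\cup\{L\}\in\F,\ S\notin\F\}.
\]
The sets in $\R$ are nonempty, and
\[
W(\F)=W'(\F_0)+\sum_{S\in\R}W(S\cup\{L\}).
\]
The classes $\R_i:=\{S\in\R: i\in S\}$ with $i\in[L-1]$ cover $\R$. So one of them carries at least a $1/L$ fraction of the last sum. We flip this class and discard the rest of $\R$, by setting $\F':=\F_0\cup\R_i$. The exchange property gives
\[
W'(\R_i)\ge L\sum_{S\in\R_i}W(S\cup\{L\})\ge\sum_{S\in\R}W(S\cup\{L\}).
\]
Hence $W'(\F')\ge W(\F)$.

Any collection of pairwise disjoint members of $\F'$ has at most one member in $\R_i$. Adding $L$ to that member yields pairwise disjoint members of $\F$. Thus $\nu(\F')\le K$.
\end{proof}

\begin{theorem}\label{thm:weighted}
Let $W$ be a monotone weight on the subsets of $[L]$ with the exchange property. Then $W(\F)\le W(\St_L)$ for every family $\F$ on $[L]$ with $\nu(\F)\le K$.
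\end{theorem}

\begin{proof}
We use induction on $L$. If $L=K$, then $\F\subseteq\St_L$. If $L>K$, then the weight $W'$ of Lemma~\ref{lem:flip} is again monotone and has the exchange property, as each required inequality is a sum of two inequalities for $W$. Therefore
\[
W(\F)\le W'(\F')\le W'(\St_{L-1})=W(\St_L).\qedhere
\]
\end{proof}

With a factor of two to spare, every missing singleton has a definite cost.

\begin{corollary}\label{cor:stable}
Let $W$ be monotone, and suppose that $W(S)\ge2v\,W(S\cup\{v\})$ whenever $K<v\le L$ and $\emptyset\ne S\subseteq[L]\setminus\{v\}$. Let $\F$ be a family on $[L]$ with $\nu(\F)\le K$ whose singletons are $\{1\},\dots,\{a\}$. Then
\[
W(\F)\le W(\St_L)-\frac12\sum_{i=a+1}^{K}W(\{i\}).
\]
\end{corollary}

\begin{proof}
Halve the weight of every singleton. The new weight $\widetilde W$ is monotone and has the exchange property. By Theorem~\ref{thm:weighted},
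\[
W(\F)-\frac12\sum_{i\le a}W(\{i\})=\widetilde W(\F)\le\widetilde W(\St_L)=W(\St_L)-\frac12\sum_{i\le K}W(\{i\}).\qedhere
\]
\end{proof}

\section{The case of integers}\label{sec:integers}

Throughout this section $K$ exceeds a sufficiently large absolute constant, and asymptotic notation refers to $K\to\infty$. We use the prime number theorem in the form $p_K\sim K\log K\sim K\log p_K$. Write $M_h:=E_h(N,K,1)$. The following statement is the core of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:core}
Let $N\ge p_K^2$. Suppose that $A\subseteq\{2,\dots,N\}$ contains $p_1,\dots,p_{s-1}$ and has no $K+1$ pairwise coprime elements. Then $|A|\le|M_h|$ for some $h\le k$, where either $h=0$ or $N<\min\{200p_K^2,\ p_{K-h+1}^3\}$.
\end{theorem}

The proof occupies the next three subsections. We assume that $A$ is as large as possible under the hypotheses. Since $M_0$ satisfies them, $|A|\ge|M_0|$.

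\subsection{A normal form}

The \emph{support} of $n$ is $\supp(n):=\{i: p_i\mid n\}$. The supports of the elements of $A$ form a family with matching number at most $K$ and with at least $s-1$ singletons.

The weight $S\mapsto|\{n\le N:\supp(n)=S\}|$ is monotone, because replacing a prime by a smaller one with the same exponent is injective and decreases $n$. Apply Lemma~\ref{lem:shift} to the family of supports, and call the result $\G$. The set of $n\le N$ with support in $\G$ satisfies the hypotheses of Theorem~\ref{thm:core} and is at least as large as $A$. So we may assume that
\[
A=\{n\le N:\supp(n)\in\G\},
\]
where $\G$ is shifted, $\nu(\G)\le K$, and $\prod_{i\in S}p_i\le N$ for all $S\in\G$.

The singletons of $\G$ are $\{1\},\dots,\{a\}$ for some $a$ with $s-1\le a\le K$. Put $j:=K-a$, so that $j\le k$. If $j=0$, then every member of $\G$ meets $[K]$, so $A\subseteq M_0$ and we are done. From now on $j\ge1$. Define
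\[
r:=\left\lfloor\frac{\log N}{\log p_K}\right\rfloor\ge2,\qquad L:=K+(j+1)r,\qquad \F:=\{S\cap[L]:S\in\G\}.
\]

\begin{lemma}\label{lem:trace}
We have $\emptyset\notin\F$ and $\nu(\F)\le K$. The singletons of $\F$ are $\{1\},\dots,\{a\}$.
\end{lemma}

\begin{proof}
Suppose that one of the first two claims fails. Then there are $T_0,\dots,T_j\in\G$, not necessarily distinct, that avoid $[a]$ and have pairwise disjoint traces on $[L]$. Indeed, if some member has empty trace, we repeat it. Otherwise we take $K+1$ members with disjoint traces and omit those that meet $[a]$, of which there are at most $a$.

Since $N<p_K^{r+1}$, each $T_i$ has at most $r$ elements above $K$. Together they have at most $(j+1)r=L-K$ such elements, counted with multiplicity. So we can lower all their elements above $L$ to distinct unused elements of $\{K+1,\dots,L\}$. This gives $j+1$ pairwise disjoint members of $\G$ that avoid $[a]$. With the $a$ singletons they contradict $\nu(\G)\le K$.

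The family $\F$ is shifted, so it has no singleton $\{i\}$ with $i>K$. The set
\[
\{n\le N:\supp(n)\cap[L]\in\F\}
\]
contains $A$ and satisfies the hypotheses of Theorem~\ref{thm:core}, so it equals $A$. Hence $\{i\}\in\F$ implies $p_i\in A$, and thus $i\le a$.
\end{proof}

\subsection{Interior and boundary integers}

Put $y:=p_L$. Call $n\le N$ \emph{interior} if it has a prime factor greater than $y$, and \emph{boundary} otherwise. Let $R(x)$ be the number of integers in $(1,x]$ all of whose prime factors exceed $y$.

\begin{lemma}\label{lem:rough}
For large $y$ we have $R(x)\le2x/\log y$ for all $x>0$, and $R(x)\ge x/(5\log y)$ for all $x\ge2y$.
\end{lemma}

\begin{proof}
If $x\le y$, then $R(x)=0$. Uniformly for $x\ge y\ge2$ one has \cite[Chapter III.6]{Ten}
\[
R(x)+1=\frac{x\,\omega(u)-y}{\log y}+O\!\left(\frac{x}{(\log y)^2}\right),\qquad u=\frac{\log x}{\log y}.
\]
Here $\omega$ is Buchstab's function, which satisfies $\frac12\le\omega\le1$ on $[1,\infty)$ and $\omega(u)=1/u$ on $[1,2]$. The upper bound follows at once. For $x\ge4y$ we have $x\omega(u)-y\ge x/4$. For $2y\le x\le4y$ we have $\omega(u)=1-o(1)$, and the same inequality holds. This gives the lower bound.
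\end{proof}

For $S\subseteq[L]$, let $W(S)$ be the number of interior $n$ with $\supp(n)\cap[L]=S$. Equivalently,
\[
W(S)=\sum_{g\,:\,\supp(g)=S}R(N/g).
\]

\begin{lemma}\label{lem:exchange}
The weight $W$ satisfies the hypotheses of Corollary~\ref{cor:stable}.
\end{lemma}

\begin{proof}
Monotonicity follows by replacing a prime factor of $g$ by a smaller one, since $R$ is nondecreasing. For a prime $p$ and $x>0$ we claim that
\[
\sum_{m\ge1}R(x/p^m)\le\frac{10}{p-1}\,R(x).
\]
If $x<2y$, the left side is zero. Otherwise Lemma~\ref{lem:rough} bounds it by $2x/((p-1)\log y)$ and then by the right side.

Take $p=p_v$ and $x=N/g$, and sum over all $g$ with support $S$. For $v\notin S$ this gives $W(S\cup\{v\})\le10W(S)/(p_v-1)$. Finally, $p_v-1\ge20v$ for $v>K$.
\end{proof}

The flips now give a gain that only boundary integers can offset.

\begin{proposition}\label{prop:balance}
We have
\begin{equation}\label{eq:balance}
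\frac12\sum_{i=a+1}^{K}R(N/p_i)\le\binom{(j+2)r}{r}.
\end{equation}
\end{proposition}

\begin{proof}
The set $A$ has at most $W(\F)$ interior elements, and $M_0$ has exactly $W(\St_L)$. A boundary element of $A\setminus M_0$ is a product of at most $r$ primes from $p_{K+1},\dots,p_L$, with repetition allowed. There are $\binom{L-K+r}{r}=\binom{(j+2)r}{r}$ such products. Hence
\[
0\le|A|-|M_0|\le W(\F)-W(\St_L)+\binom{(j+2)r}{r}.
\]
Apply Corollary~\ref{cor:stable}, using Lemmas~\ref{lem:trace} and~\ref{lem:exchange}, and note that $W(\{i\})\ge R(N/p_i)$.
\end{proof}

\subsection{Reduction to products of two primes}

\begin{lemma}\label{lem:window}
We have $N<200p_K^2$ and $N<p_{a+1}^3$.
\end{lemma}

\begin{proof}
We contradict \eqref{eq:balance} in each of three cases.

\smallskip
\emph{Case 1: $r\ge3$.} Here $L\le2Kr$. So for large $K$, uniformly in $r$,
\[
y\le2L\log L\le4r^2K\log K\le5r^2p_K\le\tfrac12p_K^{r-1}.
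\]
Thus $N/p_i\ge p_K^{r-1}\ge2y$ for $i\le K$, and $\log y\le r\log p_K$. By Lemma~\ref{lem:rough}, the left side of \eqref{eq:balance} is at least $jp_K^{r-1}/(10r\log p_K)$. The right side is at most $(e(j+2))^r\le(9j)^r$. As $j\le K$, we obtain
\[
1\le90\,r\log p_K\left(\frac{9K}{p_K}\right)^{r-1}\le90\,r\log p_K\left(\frac{10}{\log p_K}\right)^{r-1}.
\]
The last expression decreases in $r$, and equals $27000/\log p_K<1$ at $r=3$. This is a contradiction.

\smallskip
In the other two cases $r=2$. Then $L\le3K+2$, so $y\le4p_K$ and $\log y\sim\log p_K$. The right side of \eqref{eq:balance} is $(j+2)(2j+3)\le15j^2$.

\smallskip
\emph{Case 2: $r=2$ and $N\ge200p_K^2$.} For $i\le K$ we have $N/p_i\ge200p_K\ge2y$. So the left side of \eqref{eq:balance} is at least
\[
\frac{20jp_K}{\log y}=(20+o(1))jK>15j^2.
\]

\emph{Case 3: $p_{a+1}^3\le N<200p_K^2$.} Every prime $p$ with $N^{1/3}<p\le p_K/8$ is among $p_{a+1},\dots,p_K$ and satisfies $N/p\ge8p_K\ge2y$. By Mertens' theorem, the reciprocals of these primes sum to $\log\frac32+o(1)$. So the left side of \eqref{eq:balance} is at least
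\[
\Bigl(\log\tfrac32+o(1)\Bigr)\frac{p_K^2}{10\log y}\gg K^2\log K,
\]
which exceeds $15K^2\ge15j^2$.
\end{proof}

\begin{lemma}\label{lem:graph}
We have $A\subseteq M_h$ for some $h$ with $0\le h\le j$.
\end{lemma}

\begin{proof}
A member of $\G$ that avoids $[a]$ is not a singleton. It has fewer than three elements because $N<p_{a+1}^3$. So it is a pair.

The $j+1$ pairs $\{K-h+1,K+h+2\}$ with $0\le h\le j$ are pairwise disjoint and avoid $[a]$. As $\nu(\G)\le a+j$, one of them is not in $\G$; fix the corresponding $h$. Let $S\in\G$ avoid $[K-h]$. Then $S$ is a pair. If its larger element were at least $K+h+2$, then $S$ would equal the missing pair or could be lowered to it. Hence $S\subseteq\{K-h+1,\dots,K+h+1\}$, as required.
\end{proof}

Since $h\le j\le k$ and $p_{K-h+1}\ge p_{a+1}$, Lemmas~\ref{lem:window} and~\ref{lem:graph} complete the proof of Theorem~\ref{thm:core}.

\subsection{The exact maximum}

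\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B\subseteq U_s(N)$ have no $k+1$ pairwise coprime elements.

Suppose first that $p_K\le N<p_K^2$. The integer $1$ and the primes in $U_s(N)$ are pairwise coprime, so $B$ contains at most $k$ of them. The set $E_0$ contains $k$ of them and every other element of $U_s(N)$. Hence $|B|\le|E_0|$.

Now let $N\ge p_K^2$. If $1\in B$, then $B\setminus\{1\}$ has no $k$ pairwise coprime elements. In that case one of $p_s,\dots,p_K$ is missing from $B$, and we may exchange $1$ for it. So assume $1\notin B$.

Let $Z:=[N]\setminus U_s(N)$ be the set of multiples of $p_1,\dots,p_{s-1}$ up to $N$. Then $B\cup Z$ satisfies the hypotheses of Theorem~\ref{thm:core}. For $h\le k$, the set $M_h$ is the disjoint union of $Z$ and $E_h(N,k,s)$. Therefore $|B|\le|E_h(N,k,s)|$ for an $h$ of the stated kind.
\end{proof}

The next formula holds for every $K$, large or not.

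\begin{proposition}\label{prop:difference}
Let $1\le h\le k$ and $p_K^2\le N<p_{K-h+1}^3$. Then $|E_h|-|E_0|=G-H-2h$, where
\begin{align*}
G&:=|\{(i,i'): K<i<i'\le K+h+1,\ p_ip_{i'}\le N\}|,\\
H&:=|\{(i,i'): K-h<i\le K,\ i'>K+h+1,\ p_ip_{i'}\le N\}|.
\end{align*}
\end{proposition}

\begin{proof}
Both sets contain all multiples of $p_s,\dots,p_{K-h}$ in $U_s(N)$. Any other element of $U_s(N)$ has at most two prime factors, counted with multiplicity. So $E_h\setminus E_0$ consists of the products counted by $G$. The set $E_0\setminus E_h$ consists of the products counted by $H$, together with $p_i$ and $p_i^2$ for $K-h<i\le K$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:finite} and~\ref{cor:three}]
Only finitely many pairs $(k,s)$ have $K<K_0$, and Theorem~\ref{thm:AK} covers all large $N$ for each of them. This proves Corollary~\ref{cor:finite}. If $h\le k\le3$, then $G\le\binom{h+1}{2}\le2h$. So Proposition~\ref{prop:difference} shows that the maximum in Theorem~\ref{thm:main} is attained at $h=0$.
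\end{proof}

\section{Constructing families of counterexamples}\label{sec:examples}

By Proposition~\ref{prop:difference}, counterexamples arise where a dense stretch of primes is followed by a sparse one. We produce such stretches first on a short scale and then on longer scales.

\subsection{A positive proportion of counterexamples}

Call an index $t$ \emph{steep} if
\[
p_{t+9}-p_t\ge3(p_{t+8}-p_t).
\]

\begin{lemma}\label{lem:steep}
Let $t$ be steep and sufficiently large. Put $K=t+3$ and $N=p_{t+7}p_{t+8}$. Then $|E_4|=|E_0|+2$ whenever $s+k-1=K$ and $k\ge4$.
\end{lemma}

\begin{proof}
Let $d:=p_{t+8}-p_t$, which is less than $p_t$ for large $t$. Then
\[
N<(p_t+d)^2<p_t(p_t+3d)\le p_tp_{t+9}.
\]
Also $p_K^2\le N<p_t^3$. So Proposition~\ref{prop:difference} applies with $h=4$, $G=10$ and $H=0$.
\end{proof}

We need a lower and an upper bound for clusters of primes. The lower bound is the case of nine primes in a theorem of Mastrostefano \cite[(1.2)]{Mas}, which builds on Maynard's sieve \cite{May}. Its polynomial dependence on $\lambda$ is essential for us.

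\begin{theorem}[Mastrostefano]\label{thm:clusters}
There are constants $c,\lambda_0>0$ and an integer $D\ge1$ with the following property. If $0<\lambda<\lambda_0$ and $x$ is large in terms of $\lambda$, then at least $c\lambda^Dx$ integers $n\le x$ are such that $[n,n+\lambda\log n]$ contains exactly nine primes.
\end{theorem}

\begin{lemma}\label{lem:sieve}
For each $m\ge1$ there is $C_m$ with the following property. If $\eta>0$ and $x$ is large in terms of $m$ and $\eta$, then at most $C_m\eta^mx/\log x$ indices $t$ satisfy $p_t\le2x$ and $p_{t+m}-p_t\le\eta\log x$.
\end{lemma}

\begin{proof}
Put $Y:=\lfloor\eta\log x\rfloor$, and let $0<b_1<\dots<b_m\le Y$. By the upper bound sieve \cite[Theorem~5.7]{HR}, the number of $n\le2x$ for which $n,n+b_1,\dots,n+b_m$ are all prime is
\[
\ll_m\mathfrak S(0,b_1,\dots,b_m)\,\frac{x}{(\log x)^{m+1}},
\]
where $\mathfrak S$ is the singular series. (If the series vanishes, there are only $O_m(1)$ such $n$, and these tuples contribute $O_m(Y^m)$ in total.) Gallagher \cite{Gal} showed that the sum of $\mathfrak S$ over all $(m+1)$-tuples of distinct integers in $[2Y]$ is asymptotic to $(2Y)^{m+1}$. By translation invariance, the sum of $\mathfrak S(0,b_1,\dots,b_m)$ over our tuples is $O_m(Y^m)$. The lemma follows.
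\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
By Lemma~\ref{lem:steep}, it suffices to show that the steep indices have positive lower density.

For each $n$ in Theorem~\ref{thm:clusters}, let $p_t$ be the first prime in its interval. Each $t$ arises from at most $2\lambda\log x$ values of $n$. So at least $\frac c2\lambda^{D-1}x/\log x$ indices $t$ satisfy
\begin{equation}\label{eq:cluster}
p_t\le2x\qquad\text{and}\qquad p_{t+8}-p_t\le\lambda\log x.
\end{equation}
If $i\ge0$ and $t+i$ is not steep, then
\[
p_{t+i+9}-p_t<3(p_{t+i+8}-p_{t+i})+(p_{t+i}-p_t)\le3(p_{t+i+8}-p_t).
\]
So if $t$ satisfies \eqref{eq:cluster} and none of $t,\dots,t+D-1$ is steep, then $p_{t+D+8}-p_t\le3^D\lambda\log x$. By Lemma~\ref{lem:sieve}, this happens for at most $C_{D+8}(3^D\lambda)^{D+8}x/\log x$ indices $t$.

Fix $\lambda$ so small that this bound is less than $\frac c4\lambda^{D-1}x/\log x$. Then for all large $x$ there are at least $\frac{c}{4D}\lambda^{D-1}x/\log x$ steep indices below $\pi(2x)+D$. As $\pi(2x)\sim2x/\log x$, the claim follows.
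\end{proof}

\subsection{Counterexamples with a large excess}

A small value of $e(k)$ for all $k$ would make the sequence $\log p_n$ nearly concave. This is incompatible with the following irregularity.

\begin{theorem}[Maier \cite{Mai}]\label{thm:maier}
For every $\beta>1$,
\[
\limsup_{x\to\infty}\frac{\pi(x+(\log x)^\beta)-\pi(x)}{(\log x)^{\beta-1}}>1.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:excess}]
Suppose that $e(k)\le(\log k)^\alpha$ for all large $k$. Let $n$ be large, and put $u(j):=\log(p_{n+j}/p_n)$. We first show that
\begin{equation}\label{eq:concave}
u\bigl(2j-2\lceil4\sqrt j\,\rceil\bigr)\le2u(j)\qquad\text{for }(\log n)^{\alpha+1}\le j\le n/10.
\end{equation}
Put $b:=\lceil4\sqrt j\,\rceil$, $h:=j-b$, $k:=n+h-1$ and $N:=p_{n+j}^2$. Then $k-h+1=n$ and $n+j=k+b+1$. Also $b\le h$ and $p_k^2\le N<p_n^3$, so Proposition~\ref{prop:difference} applies with $s=1$.

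If \eqref{eq:concave} fails, then $p_np_{n+2h}>N$, and hence $H=0$. All products of two of $p_{k+1},\dots,p_{k+b+1}$ are at most $N$, so $G\ge\binom{b+1}{2}\ge8j$. This gives $e(k)\ge6j>(\log k)^\alpha$, a contradiction. So \eqref{eq:concave} holds.

Fix $0<\delta<1/20$, and let $(\log n)^{\alpha+1}\le j_0<\delta n$. Define $j_{i+1}:=2j_i-2\lceil4\sqrt{j_i}\,\rceil$. Then
\[
2j_i\ge j_{i+1}\ge2j_i\bigl(1-5/\sqrt{j_i}\bigr)\ge\tfrac32j_i.
\]
Let $\ell$ be the first index with $j_\ell\ge\delta n$, so that $j_\ell<2\delta n$. By \eqref{eq:concave},
\[
\frac{u(j_0)}{j_0}\ge\frac{u(j_\ell)}{j_\ell}\prod_{i<\ell}\Bigl(1-\frac5{\sqrt{j_i}}\Bigr)=(1-o(1))\frac{u(j_\ell)}{j_\ell}.
\]
The prime number theorem gives $u(j_\ell)=\log(1+j_\ell/n)+o(1)\ge(1-\delta-o(1))j_\ell/n$. Since $p_{n+j_0}-p_n\ge p_nu(j_0)$ and $p_n\sim n\log p_n$, we conclude that for large $n$
\begin{equation}\label{eq:sparse}
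p_{n+j_0}-p_n\ge(1-2\delta)\,j_0\log p_n.
\end{equation}

By Theorem~\ref{thm:maier}, there are $\gamma>0$ and arbitrarily large $x$ for which $(x,x+(\log x)^{\alpha+2}]$ contains at least $(1+2\gamma)(\log x)^{\alpha+1}$ primes. Let $p_n$ be the first of them, and take $j_0:=\lceil(1+\gamma)(\log x)^{\alpha+1}\rceil$. Then $j_0$ lies in the range allowed above, and $p_{n+j_0}$ lies in the same interval. So \eqref{eq:sparse} yields $1\ge(1-2\delta)(1+\gamma)$. This is false when $\delta$ is small enough.
\end{proof}

\end{document}
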